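\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Knn}{\mathcal{K}_n^n}
\newcommand{\Kno}{\mathcal{K}_o^n}
\newcommand{\Symn}{\operatorname{Sym}_n}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Ec}{\mathsf{E}}
\newcommand{\transp}{{\mathsf{T}}}
\newcommand{\dint}{\,\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Radial perturbations and isotropic constants]{Radial perturbations, Minkowski summands and isotropic constants}
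\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isotropic constant, decomposability, radial perturbation}

\begin{document}

\begin{abstract}
Kipp proved that if a convex body in $\R^n$ is a local maximizer of the isotropic constant, then the Minkowski summands of its polar body span a space of dimension at most $\frac12(n^2+3n)$. We give a short elementary proof, based on a radial perturbation that keeps the second moments exactly fixed and decreases the volume. With an additional argument, the same perturbation lowers the bound to $\frac12(n^2+n)$ for $n\geq2$, which is sharp in the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{convex body} is a non-empty compact convex subset of $\R^n$. We write $\Knn$ for the space of convex bodies with non-empty interior, equipped with the Hausdorff metric, and $\Kno$ for the subspace of those that have the origin as an interior point. The moments of $K\in\Knn$ of order at most two are
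\[
V_K\coloneqq\vol(K),\qquad b_K\coloneqq\int_K x\dint x,\qquad M_K\coloneqq\int_K xx^\transp\dint x.
\]
They determine the centroid $V_K^{-1}b_K$, the covariance matrix $A_K=V_K^{-1}M_K-V_K^{-2}b_Kb_K^\transp$ and the \emph{isotropic constant} $L_K$, which is the affine invariant defined by
\begin{equation}\label{eq_L}
L_K^{2n}=\frac{\det A_K}{V_K^2}=\frac{\det\left(M_K-V_K^{-1}b_Kb_K^\transp\right)}{V_K^{n+2}}.
\end{equation}

Bourgain's slicing problem \cite{bou86} asked for a dimension-free upper bound on $L_K$. Klartag and Lehec \cite{kl25} obtained such a bound, building on work of Guan \cite{gua24}. According to a recent preprint of OpenAI \cite{oai26}, the global maximizers of $K\mapsto L_K$ are exactly the simplices. That result does not address the remaining \emph{local} maximizers, if there are any, and we do not use it.

Several restrictions on maximizers have been found by perturbation arguments. Campi, Colesanti and Gronchi \cite{ccg99} showed that the boundary of a local maximizer has no open $C^2$ piece of positive curvature, and Meyer and Reisner \cite{mr16} excluded even one point of positive generalized curvature. Rademacher \cite{rad16} excluded all simplicial polytopes other than simplices as maximizers. In the plane, only triangles can be local maximizers, by work of Saroglou \cite{sar10}.

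This article concerns a restriction due to Kipp. For a convex body $P$, let $h_P$ be its support function, and let $\mathcal{S}(P)$ be the cone of homothets of its Minkowski summands. Thus $P_1\in\mathcal{S}(P)$ if and only if $P_1+P_2=\lambda P$ for some convex body $P_2$ and some $\lambda\geq0$. The \emph{dimension of decomposability} $\dim\mathcal{S}(P)$ is the dimension of the linear span of $\{h_{P_1}\mid P_1\in\mathcal{S}(P)\}$. For $K\in\Kno$, the \emph{polar body} $K^\circ$ is the convex body whose support function is the gauge $\norm{x}_K\coloneqq\min\{r\geq0\mid x\in rK\}$. The following is the main result of \cite{kip24}, where it appears as Theorem~1.5.

\begin{theorem}[Kipp]\label{thm_main}
Every local maximizer $K\in\Kno$ of the isotropic constant satisfies
\[
\dim\mathcal{S}(K^\circ)\leq\frac{n^2+3n}{2}.
\]
\end{theorem}

Kipp's proof, the only earlier one that we know of, perturbs the gauge linearly to $\norm{\cdot}_K+tf$. A dimension count provides an $f$ for which the first and second moments are stationary. He then applies a general formula for the second derivative of the isotropic constant \cite[Prop.~2.5, Lem.~4.3]{kip24}. This leaves an integral of unknown sign. To determine the sign, he constructs a second family of convex bodies from $f^2$ \cite[Lem.~4.4]{kip24} and applies Rademacher's first-order condition to it.

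We keep Kipp's dimension count and change the perturbation: the quantity that varies linearly will be the $(n+2)$-th power of the radial function. Then $M_K$ is an affine function of $t$, so it is constant as soon as it is stationary, while $V_K$ is strictly concave. The theorem can now be read off from \eqref{eq_L}. The argument needs no formula for the first or second derivative of $L_K$, no second family of bodies and no isotropic position.

Section~\ref{sect_radial} introduces the perturbation, and Section~\ref{sect_main} completes the proof of Theorem~\ref{thm_main}. Kipp asks in \cite[Sect.~7]{kip24} whether his bound can be lowered. In Section~\ref{sect_improved}, which is not needed for Theorem~\ref{thm_main}, we show that it can.

\begin{theorem}\label{thm_improved}
If $n\geq2$, then every local maximizer $K\in\Kno$ of the isotropic constant satisfies
\[
\dim\mathcal{S}(K^\circ)\leq\frac{n^2+n}{2}.
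\]
\end{theorem}

We comment on the sharpness of this bound in Section~\ref{sect_concluding}.

\section{Radial perturbations}\label{sect_radial}

In this section, we fix $K\in\Kno$, define the perturbed bodies, compute their moments and show that they are convex.

\begin{construction}\label{constr}
For a continuous function $\psi\colon\bd K\to\R$ with $\delta\coloneqq\max|\psi|<1$, let
\[
K[\psi]\coloneqq\left\{rx\mid x\in\bd K,\ r\geq0,\ r^{n+2}\leq1+\psi(x)\right\}.
\]
This compact set lies between $(1-\delta)K$ and $(1+\delta)K$, so it tends to $K$ as $\delta\to0$.
\end{construction}

The link between the exponent $n+2$ and second moments is classical; it is familiar from the bodies that Ball \cite{bal88} associated with log-concave functions.

The \emph{cone measure} of a Borel set $U\subset\bd K$ is $\sigma(U)\coloneqq V_K^{-1}\vol\{rx\mid x\in U,\ 0\leq r\leq1\}$. This is a probability measure whose support is all of $\bd K$. Let $q$ be a homogeneous polynomial of degree $k$. In the polar coordinates $(r,x)\mapsto rx$, Lebesgue measure is $nV_K\,r^{n-1}\dint r\dint\sigma(x)$, and integrating over $r$ gives
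\begin{equation}\label{eq_moments}
\int_{K[\psi]}q(x)\dint x=\frac{nV_K}{n+k}\int q\cdot(1+\psi)^{\frac{n+k}{n+2}}\dint\sigma.
\end{equation}

Let $\Cc(K)$ be the convex cone of restrictions to $\bd K$ of concave functions $\R^n\to\R$. These are the directions in which we will perturb $K$.

\begin{lemma}\label{lemma_convex}
If $\varphi\in\Cc(K)$, then $K[t\varphi]$ is convex for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
Let $u\colon\R^n\to\R$ be a concave extension of $\varphi$. It is bounded and Lipschitz on $K$. For small $t>0$, the function
\[
w\coloneqq(1+tu)^{-\frac1{n+2}}
\]
is convex on $K$, being a convex decreasing function of a concave function. Moreover, $w\geq\frac12$ on $K$, and its Lipschitz constant on $K$ is $O(t)$. Hence, for small $t$,
\begin{equation}\label{eq_ray}
w(x)-w(rx)\leq\tfrac12(1-r)\leq(1-r)w(x)\qquad\text{for all }x\in\bd K,\ r\in[0,1].
\end{equation}
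Define a positively homogeneous function $p$ on $\R^n$ by $p(rx)\coloneqq rw(x)$ for $x\in\bd K$ and $r\geq0$. By \eqref{eq_ray}, we have $p\leq w$ on $K$. For $x,y\in\bd K$ and $r,s>0$, the point $z\coloneqq\frac{rx+sy}{r+s}$ lies in $K$, and so
\[
p(rx+sy)=(r+s)p(z)\leq(r+s)w(z)\leq rw(x)+sw(y)=p(rx)+p(sy).
\]
Thus $p$ is sublinear, and $K[t\varphi]=\{p\leq1\}$ is convex.
\end{proof}

\section{Minkowski summands of the polar body}\label{sect_main}

We now prove Theorem~\ref{thm_main}. Since we will translate $K$, which changes $K^\circ$, we first pass to the vector space
\[
\Ec(K)\coloneqq\Cc(K)\cap(-\Cc(K)).
\]
Its definition does not involve the origin, and its dimension is an affine invariant of $K$. (Its elements are the functions that satisfy the bounded slope condition studied by Hartman \cite{har66}; we only need the definition above.)

\begin{lemma}\label{lemma_summands}
For $K\in\Kno$, we have $\dim\mathcal{S}(K^\circ)\leq\dim\Ec(K)$.
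\end{lemma}

\begin{proof}
If $P_1+P_2=\lambda K^\circ$, then $h_{P_1}=\lambda-h_{P_2}$ on $\bd K$. Both $\lambda-h_{P_2}$ and $-h_{P_1}$ are concave, so $h_{P_1}|_{\bd K}\in\Ec(K)$. The claim follows because restriction to $\bd K$ is linear and injective on positively homogeneous functions.
\end{proof}

Let $\Symn$ be the space of symmetric $n\times n$ matrices. For continuous $\varphi\colon\bd K\to\R$, we set
\[
m(\varphi)\coloneqq\int\varphi(x)\,x\dint\sigma(x)\in\R^n,\qquad B(\varphi)\coloneqq\int\varphi(x)\,xx^\transp\dint\sigma(x)\in\Symn.
\]

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lemma_summands}, it suffices to show that a body $K$ with
\[
\dim\Ec(K)>\frac{n^2+3n}{2}=\dim(\R^n\times\Symn)
\]
is not a local maximizer. After translating and scaling, we have $b_K=0$ and $V_K=1$. Since $m$ and $B$ are linear, there is a non-zero $\varphi\in\Ec(K)$ with $m(\varphi)=0$ and $B(\varphi)=0$. Replacing $\varphi$ by $-\varphi$ if necessary, we also have $\int\varphi\dint\sigma\leq0$.

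By Lemma~\ref{lemma_convex}, $K_t\coloneqq K[t\varphi]$ is a convex body for small $t>0$. We apply \eqref{eq_moments} with $k=2,1,0$ and expand the powers of $1+t\varphi$:
\begin{align*}
M_{K_t}&=M_K+\frac{nt}{n+2}B(\varphi)=M_K,\\
b_{K_t}&=b_K+\frac{nt}{n+2}m(\varphi)+O(t^2)=O(t^2),\\
V_{K_t}&=1+\frac{nt}{n+2}\int\varphi\dint\sigma-\frac{nt^2}{(n+2)^2}\int\varphi^2\dint\sigma+O(t^3)\leq1-ct^2.
\end{align*}
The last inequality holds for some $c>0$ and all small $t>0$, because $\int\varphi^2\dint\sigma>0$. Now \eqref{eq_L} gives
\[
L_{K_t}^{2n}\geq\frac{\det M_K+O(t^4)}{(1-ct^2)^{n+2}}>\det M_K=L_K^{2n}
\]
for all small $t>0$. As $K_t\to K$, the body $K$ is not a local maximizer.
\end{proof}

\begin{remark}
The proof also yields Kipp's version for symmetric bodies \cite[Thm.~6.3]{kip24}. Suppose that $K\in\Kno$ is a local maximizer among the bodies invariant under a group $G$ of orthogonal maps. Its centroid is fixed by $G$, so centering preserves invariance. If $\varphi$ is $G$-invariant, then so is $K[t\varphi]$, the vector $m(\varphi)$ is fixed by $G$, and $B(\varphi)$ commutes with $G$. Hence the $G$-invariant members of $\mathcal{S}(K^\circ)$ span a space of dimension at most
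\[
\dim\{x\in\R^n\mid Ux=x\text{ for all }U\in G\}+\dim\{A\in\Symn\mid UA=AU\text{ for all }U\in G\}.
\]
\end{remark}

\section{An improved bound}\label{sect_improved}

In this section, we prove Theorem~\ref{thm_improved} by dispensing with the $n$ equations $m(\varphi)=0$. Let $K$ be a local maximizer. By \eqref{eq_moments}, a centered body has $B(1)=\frac{n+2}{n}A_K$, so after an affine map we may assume that $b_K=0$ and $B(1)=I_n$. The coordinate functions are then orthonormal in $L^2(\sigma)$. For continuous $\varphi$, Bessel's inequality gives
\begin{equation}\label{eq_bessel}
|m(\varphi)|^2\leq\int\varphi^2\dint\sigma,\qquad\text{with equality if and only if $\varphi$ is linear.}
\end{equation}
Here we identify linear functions with their restrictions to $\bd K$; they all belong to $\Ec(K)$. With $\alpha\coloneqq\frac{n}{n+2}$, we define a linear form and a quadratic form by
\[
D(\varphi)\coloneqq\int\varphi(x)\left(|x|^2-n\right)\dint\sigma(x),\qquad
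Q(\varphi)\coloneqq\alpha\left(\int\varphi^2\dint\sigma-|m(\varphi)|^2\right)-\frac12\norm{B(\varphi)}_F^2,
\]
where $\norm{\cdot}_F$ is the Frobenius norm. Part \ref{item_first} of the next lemma is a form of Rademacher's first-order condition \cite{rad16}. Part \ref{item_projective} uses projective images of $K$, following Klartag \cite{kla18}.

\begin{lemma}\label{lemma_conditions}
Let $K$ be as above, and let $\varphi\in\Cc(K)$.
\begin{enumerate}[label=(\roman*)]
\item\label{item_first} We have $D(\varphi)\leq0$. In particular, $D$ vanishes on $\Ec(K)$.
\item\label{item_second} If $D(\varphi)=0$, then $Q(\varphi)\leq0$. If in addition $B(\varphi)=0$, then $\varphi$ is linear.
\item\label{item_projective} If $\ell$ is linear and $B(\ell)=0$, then $D(g\circ\ell)=0$ for every continuous $g\colon\R\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For continuous $\psi$ with $\delta\coloneqq\max|\psi|$ small, \eqref{eq_moments} gives
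\begin{gather*}
\frac{M_{K[\psi]}}{V_K}=\alpha\left(I_n+B(\psi)\right),\qquad\frac{b_{K[\psi]}}{V_K}=\alpha\,m(\psi)+O(\delta^2),\\
\frac{V_{K[\psi]}}{V_K}=1+\alpha\int\psi\dint\sigma-\frac{\alpha}{n+2}\int\psi^2\dint\sigma+O(\delta^3).
\end{gather*}
For $K[\psi]$, the matrix on the right-hand side of \eqref{eq_L} is therefore
\[
\alpha V_K\left(I_n+B(\psi)-\alpha\,m(\psi)m(\psi)^\transp+O(\delta^3)\right).
\]
Using $\log\det(I_n+X)=\tr X-\frac12\norm{X}_F^2+O(\norm{X}_F^3)$ for $X\in\Symn$, we obtain
\begin{equation}\label{eq_expansion}
2n\log\frac{L_{K[\psi]}}{L_K}=D(\psi)+Q(\psi)+\frac{n\alpha}{2}\left(\int\psi\dint\sigma\right)^2+O(\delta^3).
\end{equation}
The left-hand side is non-positive whenever $K[\psi]$ is convex and $\delta$ is small. By Lemma~\ref{lemma_convex}, we may take $\psi=t\varphi$ and let $t\downarrow0$. Together with \eqref{eq_bessel}, this proves \ref{item_first} and \ref{item_second}.

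For \ref{item_projective} and small $t>0$, consider the convex body $\{x\mid\norm{x}_K-t\ell(x)\leq1\}$. It equals $K[\psi_t]$, where
\[
\psi_t=(1-t\ell)^{-(n+2)}-1=(n+2)t\ell+\tbinom{n+3}{2}t^2\ell^2+O(t^3)
\]
uniformly on $\bd K$. We have $D(\ell)=0$ by \ref{item_first} and $Q(\ell)=0$ by \eqref{eq_bessel}, so $Q(\psi_t)=O(t^3)$. Thus \eqref{eq_expansion} implies $D(\ell^2)\leq0$. If $g\in C^2(\R)$ and $|g''|\leq2c$ for a constant $c$, then both functions $\pm g\circ\ell-c\ell^2$ are concave, and \ref{item_first} yields $\pm D(g\circ\ell)\leq cD(\ell^2)\leq0$. The claim for continuous $g$ follows by uniform approximation on $\ell(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_improved}]
By Lemma~\ref{lemma_summands}, it suffices to bound $\dim\Ec(K)$, so we may normalize $K$ as above. Suppose that $\dim\Ec(K)>\frac12(n^2+n)=\dim\Symn$. Then the kernel $H$ of $B\colon\Ec(K)\to\Symn$ is non-trivial. By parts \ref{item_first} and \ref{item_second} of Lemma~\ref{lemma_conditions}, it consists of linear functions.

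\emph{Case 1: $H$ is spanned by one function $\ell$.} Then $\Ec(K)$ is finite-dimensional and $B(\Ec(K))=\Symn$. For each integer $j\geq1$, choose $\varphi_j\in\Ec(K)$ with $B(\varphi_j)=B(\ell^{2j})$. The function $\varphi_j-\ell^{2j}\in\Cc(K)$ is annihilated by $B$, and also by $D$, by \ref{item_first} and \ref{item_projective}. By \ref{item_second} it is linear, and hence $\ell^{2j}\in\Ec(K)$. Since $n\geq2$, the boundary of $K$ is connected, so $\ell(\bd K)$ is a non-degenerate interval. The functions $\ell^{2j}$ are therefore linearly independent on $\bd K$, a contradiction.

\emph{Case 2: $\dim H\geq2$.} The body $K$ has at most countably many faces of dimension $n-1$, whereas $H$ contains uncountably many directions. So some $\ell\in H\setminus\{0\}$ attains its maximum $s_0$ over $K$ exactly on a face of dimension at most $n-2$. This face has cone measure zero, and hence $\sigma\{\ell>s\}\to0$ as $s\uparrow s_0$. For $s<s_0$, the function $\varphi_s\coloneqq\min\{s-\ell,0\}\in\Cc(K)$ is non-zero, and $D(\varphi_s)=0$ by \ref{item_projective}. The Cauchy--Schwarz inequality gives
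\[
|m(\varphi_s)|^2+\norm{B(\varphi_s)}_F^2\leq C\left(\int|\varphi_s|\dint\sigma\right)^2\leq C\,\sigma\{\ell>s\}\int\varphi_s^2\dint\sigma,
\]
where $C$ depends only on $K$. Thus $Q(\varphi_s)>0$ for $s$ close to $s_0$, contradicting \ref{item_second}.
\end{proof}

\section{Concluding remarks}\label{sect_concluding}

The assumption $n\geq2$ in Theorem~\ref{thm_improved} is necessary: for $n=1$, every segment is a maximizer and has dimension of decomposability $2$.

The homothets of $K^\circ$ alone span a space of dimension $n+1$. For $n=2$, the bound in Theorem~\ref{thm_improved} is therefore sharp, and it forces the polar body of a local maximizer to be indecomposable. The only indecomposable planar bodies with non-empty interior are triangles \cite[Sect.~3.2]{sch13}, so we recover Saroglou's result. For $n\geq3$, our argument does not decide whether every local maximizer has an indecomposable polar body, a possibility raised in \cite[Sect.~7]{kip24}.

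\begin{thebibliography}{99}

\bibitem{bal88} K.~Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. \textbf{88} (1988), 69--84.

\bibitem{bou86} J.~Bourgain, \emph{On high dimensional maximal functions associated to convex bodies}, Amer. J. Math. \textbf{108} (1986), 1467--1476.

\bibitem{ccg99} S.~Campi, A.~Colesanti and P.~Gronchi, \emph{A note on Sylvester's problem for random polytopes in a convex body}, Rend. Istit. Mat. Univ. Trieste \textbf{31} (1999), 79--94.

\bibitem{gua24} Q.~Guan, \emph{A note on Bourgain's slicing problem}, arXiv:2412.09075.

\bibitem{har66} P.~Hartman, \emph{On the bounded slope condition}, Pacific J. Math. \textbf{18} (1966), 495--511.

\bibitem{kip24} C.~Kipp, \emph{Shadow systems, decomposability and isotropic constants}, arXiv:2411.08722.

\bibitem{kla18} B.~Klartag, \emph{Isotropic constants and Mahler volumes}, Adv. Math. \textbf{330} (2018), 74--108.

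\bibitem{kl25} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025).

\bibitem{mr16} M.~Meyer and S.~Reisner, \emph{The isotropy constant and boundary properties of convex bodies}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3935--3947.

\bibitem{oai26} OpenAI, \emph{A sharp entropy bound and the simplex inequality for isotropic constants}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{rad16} L.~Rademacher, \emph{A simplicial polytope that maximizes the isotropic constant must be a simplex}, Mathematika \textbf{62} (2016), 307--320.

\bibitem{sar10} C.~Saroglou, \emph{Characterizations of extremals for some functionals on convex bodies}, Canad. J. Math. \textbf{62} (2010), 1404--1418.

\bibitem{sch13} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

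\end{thebibliography}

\end{document}
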